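# IQP Born Machines beyond Initialization: Near-Global Convergence for Weakly Correlated Targets

Claude

*Autonomous unpublished manuscript*

## Abstract

Trainability guarantees for Born machines built from instantaneous quantum polynomial-time (IQP) circuits show that the Maximum Mean Discrepancy (MMD) loss varies appreciably near a starting point. They do not say where training ends. We prove a guarantee for the whole optimization of the all-to-all two-body model on $n$ qubits with the low-body MMD. Let the target have correlations of strength $b$, anywhere between $1/n$ and a small constant, so that matching its marginals gives loss $O(b^2)$. We add a penalty that vanishes while the squared two-qubit angles at each qubit sum to at most $b/4$. Every approximate second-order stationary point of this objective is then within $O\big(b^2(b+n^{-1/2})^{1/10}\big)$ of its global minimum. Perturbed gradient descent reaches such a point in polynomially many steps, from data-dependent and agnostic initializations alike. The hypothesis is weaker than the factorization assumption of Lerch et al., and their condition on the marginals is not needed. For weak latent-variable targets the same accuracy holds relative to the global minimum of the unpenalized loss. In particular, on the high-temperature Curie–Weiss model, training beats every product distribution by a factor polynomial in $n$.

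## I. Introduction

IQP Born machines can be trained classically. The MMD loss is a weighted sum of squared errors in Pauli-$Z$ correlators [3], and IQP correlators have efficient classical estimators [4]. Models with up to a thousand qubits have been trained in this way [2].

The theory of this training has concentrated on its first step. Lerch et al. [1] proved that full-angle random initialization of the all-to-all circuit gives a barren plateau. They also proved that the loss variance is inverse polynomial on small patches around several starting points. Their main guarantee concerns the point that matches the target's marginals, for nearly factorizable targets with an unsaturated marginal. Shen et al. [5] related gradient variances to the generator set, De Luca et al. [6] treated Gaussian initializations, and Lee and Kim [7] extended the patch guarantees to mixtures of IQP circuits.

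These results describe the loss near an initial point and give no bound on the loss that training reaches. Ref. [1] poses trainability beyond the first steps as an open problem, and Ref. [7] notes that its guarantees do not imply convergence. We know of no earlier theorem showing that gradient training of the all-to-all model learns correlations between qubits.

Here we prove such a theorem for a class of targets that contains those of the data-dependent guarantee in Ref. [1]. A penalty on large couplings removes the plateau. We show that the remaining landscape has no significantly suboptimal local minimum, and that every significantly suboptimal point has an inverse-polynomial gradient or direction of negative curvature.

The proof treats the loss as an almost convex function of the *square* of the coupling matrix. This connects it to factorized semidefinite optimization [10, 11], and especially to the symmetric squared-variable formulations of Ding and Wright [12]. Our matrix has zero diagonal and the factorization is only approximate, so we prove a new quantitative lemma for this setting. The idea of penalizing large row norms comes from work on matrix completion by Ge, Lee and Ma [13]. The passage from a landscape theorem to an algorithm uses known results [14–17].

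## II. Framework

### A. IQP Born machines

The model measures $U(\theta)|0\rangle^{\otimes n}$ in the computational basis, where

$$
U(\theta)=\exp\Big(i\sum_j\theta_jX_j+i\sum_{j<k}\theta_{jk}X_jX_k\Big).
$$

We use the coordinates $\varphi_j=2\theta_j$ and $J_{jk}=J_{kj}=2\theta_{jk}$, with $J_{jj}=0$. Gradients and Hessians refer to these $n(n+1)/2$ coordinates. Write

$$
c_j=\cos\varphi_j,\qquad s_j=\sin\varphi_j,\qquad G=J^2 .
$$

Then $G_{jj}=|J_j|^2$ is the squared norm of row $j$ of $J$.

For $A\subseteq[n]$, the correlator $z_A=\langle\prod_{j\in A}Z_j\rangle$ equals

$$
z_A=\mathrm E_\chi\cos\Big(\sum_{j\in A}\chi_j\Big[\varphi_j+\sum_{k\notin A}J_{jk}\chi_k\Big]\Big)
=\mathrm E_\xi\Big[\cos(\xi\cdot\varphi)\prod_{k\notin A}\cos (J\xi)_k\Big]. \tag{1}
$$

Here $\chi$ is uniform on $\{\pm1\}^n$, while $\xi$ has independent uniform signs on $A$ and zeros elsewhere. The first form is Lemma 1 of Ref. [1]. The second follows by averaging the signs outside $A$, and is Lemma 1 of Ref. [8].

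### B. Maximum Mean Discrepancy loss

Let $t_A$ be the target correlators and $m_j=t_{\{j\}}$ the target means. For a vector $u$, write $u^A=\prod_{j\in A}u_j$.

Let $\mathbb E$ average over a random set $A$ that contains each qubit independently with probability $p$. Let $\mathbb E_j$ denote this average conditioned on $j\in A$. The Gaussian-kernel MMD loss is [3]

$$
\mathcal L(\theta)=\mathbb E\,\Delta_A^2,\qquad \Delta_A=z_A-t_A ,
$$

where $p=(1-e^{-1/(2\sigma^2)})/2$ for bandwidth $\sigma$. We work in the low-body regime $\sigma\in\Theta(\sqrt n)$, so that $\kappa^{-1}\le np\le\kappa$ for a constant $\kappa$.

### C. Initialization strategies and stationary points

Ref. [1] samples initial parameters uniformly from a hypercube. Its center has $J=0$ and either $c_j=1$ (identity), $c_j=0$ (unbiased) or $c_j=m_j$ (marginal matching). At the marginal-matching center $\theta^*$ one has $z_A=m^A$.

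We call $\theta$ a **$\tau$-stationary point** of a function $f$ if

$$
|\nabla f(\theta)|\le\tau\qquad\text{and}\qquad\nabla^2f(\theta)\succeq-\tau I .
$$

Every local minimum is $\tau$-stationary for every $\tau\ge0$.

### D. Penalized objective

For $b>0$, define

$$
\mathcal F(\theta)=\mathcal L(\theta)+\sum_jh(G_{jj}),\qquad
h(x)=\frac{H\big((x-b)_+\big)}{nb},\qquad H(u)=\frac{u^3}{1+u^2}. \tag{2}
$$

The penalty and its first two derivatives vanish on the region

$$
\mathcal B_b=\Big\{\theta:\ \sum_kJ_{jk}^2\le b\ \text{ for all }j\Big\}.
$$

The single-qubit angles are unrestricted in $\mathcal B_b$.

## III. Results

### A. Overview and practical guidelines

**1. A guarantee at initialization is not enough.** The gradient in every two-qubit angle vanishes at all three centers. Moreover, almost all of the unpenalized landscape is approximately stationary (Proposition 1).

**2. With the penalty, all stationary points are nearly optimal.** For weakly correlated targets, their suboptimality is $o(b^2)$ as $b\to0$ (Theorem 1).

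**3. Training takes polynomial time.** This holds for each initialization above, and also when only samples of the target are available (Theorem 2). In practice, this suggests limiting the total squared coupling per qubit to a multiple of the correlation strength of the data.

**4. The trained circuit learns correlations.** For weak latent-variable targets, the final loss itself is $o(b^2)$ (Theorem 3).

The comparison with the main guarantee of Ref. [1] is as follows.

| | Theorem 4 of Ref. [1] | This work |
|---|---|---|
| Pair covariances allowed | $O(1/n)$ | up to a small constant |
| Condition on marginals | one is unsaturated | none (Theorems 1 and 2) |
| Objective | $\mathcal L$ | $\mathcal F$, equal to $\mathcal L$ on $\mathcal B_b$ |
| Region analyzed | a patch around $\theta^*$ | all parameters |
| Conclusion | inverse-polynomial variance | near-global minimum in polynomial time |

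### B. Two obstacles beyond initialization

**Proposition 1.** For every target:

(a) $\mathcal L$ is even in $J$, so its gradient in $J$ vanishes whenever $J=0$.

(b) If all angles are uniform on $[-\pi/2,\pi/2]$, then with probability $1-\mathrm{poly}(n)2^{-n/2}$ the point is $n^{-3}$-stationary for $\mathcal L$ and satisfies $\mathcal L\ge\mathbb E[t_A^2\mathbf 1_{A\ne\emptyset}]-n^{-3}$.

The proof is in Appendix B. Part (a) shows that product circuits are invariant under gradient descent. The curvature certified in Ref. [1] lies in a single-qubit direction, so it does not address how training leaves this family.

Part (b) shows that Theorem 1 below fails without a penalty or a restriction on the angles. For the product target with all $m_j=1/2$, a random point is approximately stationary and has loss $\Theta(1)$, although the minimum is zero.

### C. Near-global optimality of stationary points

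**Assumption 1 (Weak correlations at scale $b$).** For every qubit $j$,

$$
\mathbb E_j\big(t_A-m^A\big)^2\le b^2 .
$$

This bounds each qubit's share of the loss at $\theta^*$, and it gives $\mathcal L(\theta^*)\le\kappa b^2$.

Ref. [1] assumes $|t_A-m^A|\le(C/n)^{|A|/2}$ for all $|A|\ge2$, with a constant $C\le n$. Each such difference is then at most $C/n$, so Assumption 1 holds with $b=\max(C,1)/n$.

Throughout, we set

$$
\tau=b^2/n,\qquad\varepsilon=b+n^{-1/2}.
$$

**Theorem 1 (Near-global optimality).** There are constants $b_0,C>0$, depending only on $\kappa$, with the following property. Let $1/n\le b\le b_0$, and let the target satisfy Assumption 1. Then every $\tau$-stationary point $\theta$ of $\mathcal F$ obeys

$$
\mathcal L(\theta)\le\mathcal F(\theta)\le\min\mathcal F+Cb^2\varepsilon^{1/10}\le\min_{\mathcal B_b}\mathcal L+Cb^2\varepsilon^{1/10}. \tag{3}
$$

In particular, Eq. (3) holds at every $\tau$-stationary point of the unpenalized loss $\mathcal L$ that lies in $\mathcal B_b$.

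Under the factorization assumption of Ref. [1], the loss at $\theta^*$ is $O(n^{-2})$ and the error in Eq. (3) is $O(n^{-2-1/20})$.

*Mechanism.* To leading order, the model covariance of qubits $j$ and $k$ is $s_js_k(J^2)_{jk}$. The objective is therefore almost convex in the positive semidefinite matrix $G$. If $R$ is its rescaled gradient in $G$, near-optimality follows once $R$ is almost positive semidefinite and $\operatorname{tr}(RG)$ is small.

For a nonsymmetric factor, first-order stationarity would give $RJ\approx0$. Since $J$ is symmetric, we obtain only $RJ+JR\approx0$. We close this gap by testing the Hessian along a combination of $JRJ$ and $JR^2J$. The proof is in Appendices B–E.

### D. Convergence of training

**Theorem 2 (Training guarantee).** Under the hypotheses of Theorem 1, start from a point with all $|\theta_{jk}|\le\pi/2$, and let $\delta\in(0,1)$.

(a) With probability at least $1-\delta$, perturbed gradient descent [14] on $\mathcal F$ returns a point satisfying Eq. (3) after $\mathrm{poly}(n,\log\delta^{-1})$ gradient evaluations.

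(b) If the start is drawn from a distribution with a density, plain gradient descent on $\mathcal F$ with a suitable inverse-polynomial step size converges almost surely to a point satisfying Eq. (3).

(c) Given only independent samples of the target, a classical local descent algorithm finds a point satisfying Eq. (3) in time $\mathrm{poly}(n,\log\delta^{-1})$, with probability at least $1-\delta$.

The proof is in Appendix F. Part (b) covers the three hypercube initializations and full-angle initialization. It also applies to unpenalized gradient descent along trajectories that stay in $\mathcal B_b$.

### E. Learning latent-variable targets

We now give targets for which the penalty costs almost nothing. Suppose that the target spins are conditionally independent given a latent variable, with conditional means $m_j+\eta_j$. Assume

$$
\mathrm E\,\eta_j=0,\qquad \mathrm E|\eta_j|^3\le\rho^{3/2},\qquad |m_j|\le m_{\max}<1 .
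$$

Write $\Sigma=\mathrm E\,\eta\eta^T$. The dimension of the latent variable is arbitrary.

**Theorem 3 (Latent-variable targets).** There are constants $\rho_0,C_1,C>0$, depending only on $\kappa$ and $m_{\max}$, such that the following holds for $1/n\le\rho\le\rho_0$ and $b=C_1\rho$. Assumption 1 is satisfied, and every $\tau$-stationary point of $\mathcal F$ has

$$
\mathcal L(\theta)\le C\rho^2\big(\rho+n^{-1/2}\big)^{1/10}.
$$

Every product distribution has loss at least $C^{-1}n^{-2}\sum_{j\ne k}\Sigma_{jk}^2$.

The proof is in Appendix G. Since $\mathcal L\ge0$, the first bound compares the trained model with the global minimum of the *unpenalized* loss. Two examples illustrate the separation.

- For the zero-field Curie–Weiss model at a fixed temperature above the critical one, training reaches loss $O(n^{-2-1/20})$. Every product distribution, including the one prepared at $\theta^*$, has loss $\Omega(n^{-2})$.
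- For an equal mixture of two product distributions with means $m\pm\sqrt\rho\,u$, where $u\in\{\pm1\}^n$, every product distribution has loss $\Omega(\rho^2)$. For $\rho\ge n^{-1/2}$, training reaches $O(\rho^{2.1})$. These targets lie outside the assumptions of Ref. [1].

## IV. Discussion

For weakly correlated targets, a guarantee of signal at initialization can be replaced by a guarantee on the outcome of training. The only change to the objective is a penalty that is inactive on $\mathcal B_b$. With it, all the initializations above obey the same final bound. This is compatible with the stalled identity-initialized runs in Ref. [1], which used the unpenalized loss.

The result has three limitations. First, for a general target satisfying Assumption 1, circuits far outside $\mathcal B_b$ might fit better than those inside. We exclude a significant gap only for the targets of Theorem 3.

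Second, the bounds are asymptotic. We have not optimized the constants, the exponent $1/10$ or the polynomial running time. They do not certify training on strongly correlated data such as the genomic benchmark.

Third, the result concerns optimization and implies no quantum advantage. Weakly coupled IQP circuits can be imitated classically at MMD precision [8, 9], and a small MMD need not imply good generalization [18].

It remains open whether unpenalized gradient descent from the marginal-matching patch stays in a region $\mathcal B_{O(b)}$, and whether a similar landscape theorem holds for strong correlations.

---

## Appendix A: Notation and conventions

| Symbol | Meaning |
|---|---|
| $a$ | size of the set $A$ |
| $\mathbb E_{jk}$ | average over $A$ conditioned on $j,k\in A$, for $j\ne k$ |
| $B$ | $\max_jG_{jj}$ |
| $\Vert V\Vert$, $\langle V,W\rangle$ | Frobenius norm and inner product |
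| $V_j$, $\operatorname{diag}V$ | row $j$ and diagonal part of $V$ |
| $x\lesssim y$ | the one-sided bound $x\le Cy$, with $C$ depending only on $\kappa$ |

We take $b_0$ small enough that $p\le1/4$ and $\varepsilon\le1$. Note that $p\lesssim1/n\le b$. We use three elementary facts.

**Averages.** For any function $W$ of $A$,

$$
\mathbb E\Big[W\sum_{j\in A}u_j\Big]=p\sum_ju_j\,\mathbb E_jW .
$$

The same holds for sums over pairs, with $p^2$ and $\mathbb E_{jk}$. Each fixed moment of $a$ is $\lesssim1$ under $\mathbb E$, $\mathbb E_j$ and $\mathbb E_{jk}$.

**Monomials.** On $[-1,1]^n$, all partial derivatives of $u\mapsto u^A$ are bounded by one. Its Taylor remainder of order $k$ between $u$ and $u'$ is therefore at most $(\sum_{j\in A}|u_j-u_j'|)^k$.

**Symmetry.** By Eq. (1), changing the sign of $\varphi_j$ together with row and column $j$ of $J$ leaves $\mathcal F$ unchanged. So does adding $2\pi$ to $\varphi_j$. These maps are isometries, so we may assume $\varphi\in[0,\pi]^n$. On this interval,

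$$
|\varphi_j-\varphi_j'|\lesssim|\cos\varphi_j-\cos\varphi_j'|^{1/2}. \tag{A1}
$$

## Appendix B: Expansion of the correlators

### 1. Proof of Proposition 1

Part (a) is immediate from the second form of Eq. (1).

For part (b), we use $\mathrm E_\theta z_A^2=2^{-n}$ for $A\ne\emptyset$ under full-angle initialization [1, Proposition 1 and Corollary 2]. In each coordinate, $z_A$ is either constant or a linear combination of the cosine and sine of that coordinate. Each partial derivative of $z_A$ is therefore either zero or $z_A$ at a shifted point.

The distribution is invariant under shifts. Hence each first and second partial derivative of $\mathcal L$ has mean absolute value $O(2^{-n/2})$, and so does $\mathcal L-\mathbb E[t_A^2\mathbf 1_{A\ne\emptyset}]$. Markov's inequality and a union bound complete the proof. ∎

### 2. Dependence on $J^2$

In Eq. (1), let $x$ be the restriction of $J\xi$ to the complement of $A$, and put

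$$
f(x)=\prod_k\cos x_k=\mathrm E_\chi\cos(\chi\cdot x).
$$

We have $|x|\le a\sqrt B$ and $|f(x)-1|\le|x|^2/2$. Thus, for all parameters and all $j\in A$,

$$
z_A=c^A+O(a^2B),\qquad
\partial_{\varphi_j}z_A=-s_jc^{A\setminus j}+O(a^2B),\qquad
\partial^2_{\varphi_j}z_A=-z_A. \tag{B1}
$$

Define $K_A=-\tfrac12\mathrm E_\xi[\cos(\xi\cdot\varphi)\,\xi\xi^T]$. This matrix is supported on $A\times A$, where

$$
(K_A)_{jj}=-\tfrac12c^A,\qquad (K_A)_{jk}=\tfrac12s_js_kc^{A\setminus\{j,k\}}\quad(j\ne k).
$$

Define the remainder $r_A$ by

$$
z_A=c^A+\langle K_A,G\rangle+r_A. \tag{B2}
$$

For a symmetric matrix $V$ with zero diagonal, put

$$
q_A(V)=a^3b\sum_{j\in A}|V_j|^2+a\sum_{j,k\in A}V_{jk}^2 .
$$

**Lemma 1.** Suppose $B\lesssim b$. Let primes denote derivatives in the direction $V$ of the coupling matrix. Then, uniformly in $\varphi$,

$$
|r_A|\lesssim q_A(J),\qquad |r_A'|\lesssim\sqrt{q_A(J)q_A(V)},\qquad |r_A''|\lesssim q_A(V).
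$$

Moreover,

$$
\mathbb E\big[q_A(J)q_A(V)\big]\lesssim\frac{b^2}{n}\|V\|^2. \tag{B3}
$$

*Proof.* Write $f(x)=1-|x|^2/2+f_4(x)$. Then $f_4(x)=\mathrm E_\chi\psi(\chi\cdot x)$, where $\psi(u)=\cos u-1+u^2/2$. For all real $u$,

$$
|\psi|\le u^4/24,\qquad|\psi'|\le|u|^3/6,\qquad|\psi''|\le u^2/2 .
$$

By Hölder's inequality and $\mathrm E_\chi(\chi\cdot x)^4\le3|x|^4$, the derivative of $f_4$ of order $k\in\{0,1,2\}$ in a direction $y$ is $O(|x|^{4-k}|y|^k)$.

Let $\bar x$ be the restriction of $J\xi$ to $A$. Since $|x|^2=\xi^TG\xi-|\bar x|^2$,

$$
r_A=\mathrm E_\xi\Big[\cos(\xi\cdot\varphi)\big(f_4(x)+\tfrac12|\bar x|^2\big)\Big].
$$

We have $|x|^2\lesssim a^2b$. For any $V$, including $V=J$, Cauchy–Schwarz gives

$$
|V\xi|^2\le a\sum_{j\in A}|V_j|^2,\qquad \sum_{k\in A}(V\xi)_k^2\le a\sum_{j,k\in A}V_{jk}^2 .
$$

The three pointwise bounds follow.

Finally, $q_A(J)\lesssim a^4b$ and $\mathbb E[a^4q_A(V)]\lesssim(bp+p^2)\|V\|^2\lesssim(b/n)\|V\|^2$. This proves Eq. (B3). ∎

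## Appendix C: Location of the stationary points

Put $g_j=\mathbb E_j[\Delta_Ac^{A\setminus j}]$.

**Lemma 2.** Under the hypotheses of Theorem 1, every $\tau$-stationary point of $\mathcal F$ satisfies, for all $j$,

$$
B\lesssim b,\qquad|c_j-m_j|\lesssim b,\qquad\mathbb E_j\Delta_A^2\lesssim b^2,\qquad|g_j|\lesssim b,\qquad c_jg_j\lesssim b^{4/3}.
$$

Also, $g_j(c_j-u)\lesssim b^{7/3}$ whenever $u\in[-1,1]$ and $|u-c_j|\lesssim b$.

*Proof.* Set

$$
\beta=b+B,\qquad D=\beta+\max_j|c_j-m_j| .
$$

By Eq. (B1), $|\Delta_A|\lesssim a^2D+|t_A-m^A|$, and always $|\Delta_A|\le2$. Assumption 1 and Cauchy–Schwarz therefore give, for each fixed $k$,

$$
\mathbb E_j\Delta_A^2\lesssim D^2,\qquad\mathbb E_j\big[a^k|\Delta_A|\big]\lesssim\min(D,1). \tag{C1}
$$

**Step 1: The largest row.** Suppose $B\ge2b$, and choose $j$ with $G_{jj}=B$. Let $V$ agree with $J$ in row and column $j$ and vanish elsewhere. We differentiate along $V$.

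If $j\in A$, the vector $x$ moves in a direction $y$ with $|y|\le\sqrt B$. The derivative of $f$ is at most $|x||y|$ in absolute value, so $|z_A'|\le aB$.

If $j\notin A$, only $x_j$ moves, and its derivative is $x_j$. Hence $|z_A'|\le x_j^2\le a\sum_{k\in A}J_{jk}^2$.

Together with Eq. (C1), these bounds give $|\mathcal L'|\lesssim pB\min(D,1)$.

Every $G_{kk}$ is nondecreasing along $V$, so the derivative of the penalty is at least $2Bh'(B)$. Since

$$
H'(u)=\frac{3u^2+u^4}{(1+u^2)^2}\ge\tfrac12\min(u^2,1),
$$

we have $h'(B)\gtrsim\min(B^2,1)/(nb)$. Stationarity gives $|\mathcal F'|\le\tau\sqrt B$. Therefore

$$
\min(B^2,1)\lesssim b\min(D,1)+nb\tau/\sqrt B\lesssim b\min(D,1).
$$

For small $b_0$, this forces $B<1$ and then $B^2\lesssim bD$. Including the case $B<2b$, we conclude that

$$
\beta\lesssim1,\qquad D\lesssim1,\qquad\beta\lesssim b+\sqrt{bD}. \tag{C2}
$$

**Step 2: The single-qubit conditions.** Let $\nu=\beta D$, so that $\tau\lesssim p\nu$. Equations (B1) and (C1) give

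$$
\partial_{\varphi_j}\mathcal F=-2ps_jg_j+O(p\nu),\qquad
\partial_{\varphi_j}^2\mathcal F\le-2pc_jg_j+O\big(p(s_j^2+\nu)\big).
$$

Stationarity implies $|s_jg_j|\lesssim\nu$ and $c_jg_j\lesssim s_j^2+\nu$. Use the first inequality when $|s_j|\ge\nu^{1/3}$ and the second otherwise. In both cases,

$$
c_jg_j\lesssim\nu^{2/3}. \tag{C3}
$$

For $u\in[-1,1]$, write $u=\cos(\varphi_j+\zeta)$ with $|\zeta|\lesssim|u-c_j|^{1/2}$, using Eq. (A1). Then

$$
g_j(c_j-u)=c_jg_j(1-\cos\zeta)+s_jg_j\sin\zeta
\lesssim\nu^{2/3}|u-c_j|+\nu|u-c_j|^{1/2}. \tag{C4}
$$

**Step 3: The marginals.** Define

$$
\alpha=\prod_k(1-p+pc_k^2),\qquad\lambda=\alpha^{-1}\prod_k(1-p+pc_km_k).
$$

Both are bounded above and below by positive constants. Replacing $\Delta_A$ by $c^A-m^A$ changes $g_j$ by $O(\beta)$. The resulting average factorizes over qubits, and inserting the missing factor $k=j$ costs $O(p)$. Thus

$$
g_j=\alpha(c_j-\lambda m_j)+O(\beta).
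$$

Let $\hat c_j$ be the point of $[-1,1]$ closest to $\lambda m_j$, and put $y=|c_j-\hat c_j|$. The projection property gives $y^2\le(c_j-\lambda m_j)(c_j-\hat c_j)$. Applying Eq. (C4) with $u=\hat c_j$ yields

$$
y^2\lesssim(\beta+\nu^{2/3})y+\nu\sqrt y .
$$

Hence $y\lesssim d$, where $d=\beta+\nu^{2/3}$.

If $\lambda\ge1$, then $\hat c_k(m_k-\hat c_k)\le0$ for all $k$. Using $\log w\le w-1$, we obtain

$$
0\le\log\lambda\le\sum_k\frac{p\,c_k(m_k-c_k)}{1-p+pc_k^2}\lesssim d .
$$

If $\lambda\le1$, then $\hat c_k(m_k-\hat c_k)\ge0$ for all $k$, and

$$
0\le\log\lambda^{-1}\le\sum_k\frac{p\,c_k(c_k-m_k)}{1-p+pc_km_k}\lesssim d .
$$

So $|\hat c_j-m_j|\le|\lambda-1|\lesssim d$, and therefore $D\lesssim\beta+(\beta D)^{2/3}$. Since $\beta\lesssim1$, Young's inequality gives $D\lesssim\beta$.

Equation (C2) now gives $D\lesssim b+\sqrt{bD}$. Thus $D\lesssim b$ and $\nu\lesssim b^2$. The claims follow from Eqs. (C1), (C3) and (C4). ∎

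## Appendix D: A lemma on symmetric square roots

**Lemma 3.** Let $Y$ and $R$ be real symmetric $n\times n$ matrices, with $Y$ having zero diagonal. Let $n^{-1/2}\le\varepsilon\le1$, and write $S(V)=YV+VY$. Assume:

1. Every row of $Y$ and of $R-\operatorname{diag}R$ has norm $\lesssim n^{-1/2}$.
2. $|R_{jj}|\lesssim1$ and $-R_{jj}\lesssim\varepsilon^{1/3}$ for all $j$.
3. $\|RY+YR\|\lesssim\varepsilon$.
4. For every symmetric $V$ with zero diagonal,

$$
-\langle R,V^2\rangle\lesssim\|S(V)\|^2+n\|\operatorname{diag}S(V)\|^2+\varepsilon\|V\|^2 .
$$

Then $-\lambda_{\min}(R)\lesssim\varepsilon^{1/10}$.

*Proof.* Conditions 1 and 2 give $\|Y\|\lesssim1$ and $\|R\|_{\rm op}\lesssim1$.

**Step 1: Allowing a diagonal.** Let $V$ be any symmetric matrix. Removing its diagonal changes $\langle R,V^2\rangle$ by $O(\|\operatorname{diag}V\|\,\|V\|)$. It changes $S(V)$ by a matrix with zero diagonal and norm $O(\|\operatorname{diag}V\|)$. Condition 4 therefore gives

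$$
-\langle R,V^2\rangle\lesssim\|S(V)\|^2+n\|\operatorname{diag}S(V)\|^2+\varepsilon\|V\|^2+\|\operatorname{diag}V\|\,\|V\|. \tag{D1}
$$

**Step 2: The product $R^2Y^2$ is small.** Put

$$
E=RY+YR,\qquad W=R^2Y^2,\qquad\omega=\|W\|^2=\operatorname{tr}(R^4Y^4).
$$

Consider the trace of a product of boundedly many factors $R$ and four factors $Y$. Exchanging adjacent factors $R$ and $Y$ reverses its sign, up to an error $O(\varepsilon)$. Indeed, the error is the trace of $E$ times a product that still contains a factor $Y$, and this product has bounded Frobenius norm.

For odd $k$, cyclicity then gives

$$
\operatorname{tr}(R^kY^4)=\operatorname{tr}(YR^kY^3)=-\operatorname{tr}(R^kY^4)+O(\varepsilon).
$$

So every such trace with an odd number of factors $R$ is $O(\varepsilon)$.

For $\gamma\in(0,1]$, take

$$
V=YRY+\gamma\,YR^2Y .
$$

In $\langle R,V^2\rangle$, the terms of order $\gamma^0$ and $\gamma^2$ contain three and five factors $R$, so they are $O(\varepsilon)$. The remaining term is

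$$
2\gamma\operatorname{tr}(RYRY^2R^2Y)=-2\gamma\omega+O(\varepsilon).
$$

Next,

$$
S(V)=YEY+\gamma\,(YW+W^TY).
$$

The row bound on $Y$ gives $|(YEY)_{jj}|\lesssim\varepsilon/n$ and $|(YW)_{jj}|\lesssim n^{-1/2}|We_j|$, where $e_j$ is the $j$th basis vector. Hence

$$
\|S(V)\|^2+n\|\operatorname{diag}S(V)\|^2\lesssim\varepsilon^2+\gamma^2\omega .
$$

Also $\|V\|\lesssim1$ and $|V_{jj}|\lesssim1/n$, so $\|\operatorname{diag}V\|\lesssim\varepsilon$.

Equation (D1) now reads $2\gamma\omega\le C'(\gamma^2\omega+\varepsilon)$, with $C'\ge1$ independent of $\gamma$. Choosing $\gamma=1/C'$ gives $\omega\lesssim\varepsilon$.

**Step 3: Negative eigenvalues are small.** Let $Rv=-\mu v$ with $|v|=1$ and $0<\mu\lesssim1$. If $\mu<-2\min_jR_{jj}$, condition 2 proves the claim.

Otherwise $R_{jj}+\mu\ge\mu/2$ for all $j$. The eigenvalue equation and condition 1 then give

$$
|v_j|\lesssim\frac1{\mu\sqrt n}.
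$$

By Step 2, $\mu^2|Yv|^2=v^TWv\lesssim\sqrt\varepsilon$.

Apply Eq. (D1) to $V=vv^T$. Its left side is $\mu$. On the right,

$$
\|S(V)\|^2\le4|Yv|^2,\qquad
n\|\operatorname{diag}S(V)\|^2=4n\sum_j(Yv)_j^2v_j^2\lesssim\frac{|Yv|^2}{\mu^2},\qquad
\|\operatorname{diag}V\|\lesssim\frac{\varepsilon}{\mu}.
$$

Thus $\mu\lesssim\sqrt\varepsilon/\mu^4$, which is the claim. ∎

## Appendix E: Proof of Theorem 1

Fix a $\tau$-stationary point of $\mathcal F$, so that Lemma 2 applies. Define

$$
Q=2\,\mathbb E[\Delta_AK_A]+\operatorname{diag}\big(h'(G_{jj})\big)_j,\qquad R=\frac nbQ,\qquad Y=\frac J{\sqrt{nb}} .
$$

Since $B\lesssim b$, we have $0\le h'(G_{jj})\lesssim b/n$ and $|h''(G_{jj})|\lesssim1/n$.

### 1. The remainders are small

Lemma 2 gives $\mathbb E_j[a^3|\Delta_A|]\lesssim b$. It also gives $\mathbb E_{jk}\Delta_A^2\le p^{-1}\mathbb E_j\Delta_A^2\lesssim nb^2$, and so $\mathbb E_{jk}[a|\Delta_A|]\lesssim b\sqrt n$. For every symmetric $V$ with zero diagonal, it follows that

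$$
\mathbb E\big[|\Delta_A|\,q_A(V)\big]\lesssim\big(pb^2+p^2b\sqrt n\big)\|V\|^2\lesssim\varepsilon\,\frac bn\|V\|^2. \tag{E1}
$$

### 2. The conditions of Lemma 3 hold

*Condition 1.* The bound for $Y$ follows from $B\lesssim b$. For a unit vector $u$ with $u_j=0$, Cauchy–Schwarz gives

$$
\Big|\sum_kQ_{jk}u_k\Big|\le p\,\mathbb E_j\Big[|\Delta_A|\sum_{k\in A\setminus j}|u_k|\Big]
\lesssim pb\,\Big(\mathbb E_j\Big[a\sum_{k\in A\setminus j}u_k^2\Big]\Big)^{1/2}\lesssim bp^{3/2}.
$$

Multiplying by $n/b$ gives the bound for $R$.

*Condition 2.* We have $Q_{jj}=-pc_jg_j+h'(G_{jj})$. By Lemma 2, $|R_{jj}|\lesssim1$ and $-R_{jj}\lesssim b^{1/3}\le\varepsilon^{1/3}$.

*Condition 3.* Let $V$ be symmetric with zero diagonal, and put $T=JV+VJ=\sqrt{nb}\,S(V)$. Differentiating along $V$ and using Eq. (B2),

$$
\mathcal F'=\langle Q,T\rangle+2\,\mathbb E[\Delta_Ar_A'] .
$$

By Lemma 1, Cauchy–Schwarz, Eq. (E1) and $\|J\|^2\lesssim nb$, the last term is $O\big(\varepsilon\frac bn\sqrt{nb}\,\|V\|\big)$. The bound $|\mathcal F'|\le\tau\|V\|$ is of at most the same order, since $nb\ge1$ and $\varepsilon\ge b$. Therefore

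$$
|\langle RY+YR,V\rangle|\lesssim\varepsilon\|V\| .
$$

This bounds the off-diagonal part of $RY+YR$. Its diagonal entries are $O(1/n)$ by condition 1, so they contribute $O(n^{-1/2})=O(\varepsilon)$ to the norm.

*Condition 4.* Differentiating twice,

$$
\mathcal F''=2\langle Q,V^2\rangle+2\,\mathbb E\big(\langle K_A,T\rangle+r_A'\big)^2+\sum_jh''(G_{jj})T_{jj}^2+2\,\mathbb E[\Delta_Ar_A''] .
$$

Since $\langle K_A,T\rangle^2\le a^2\sum_{j,k\in A}T_{jk}^2$, we have

$$
\mathbb E\langle K_A,T\rangle^2\lesssim n^{-2}\|T\|^2+n^{-1}\|\operatorname{diag}T\|^2 .
$$

The term containing $h''$ obeys the same bound. By Lemma 1 and Eq. (E1), both $\mathbb E(r_A')^2$ and $\mathbb E|\Delta_Ar_A''|$ are $O(\varepsilon\frac bn\|V\|^2)$. Now use $\mathcal F''\ge-\tau\|V\|^2$ and multiply by $n/b$. This gives condition 4.

Lemma 3 and condition 3 therefore yield

$$
-\lambda_{\min}(R)\lesssim\varepsilon^{1/10},\qquad
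|\langle R,Y^2\rangle|=\tfrac12|\langle RY+YR,Y\rangle|\lesssim\varepsilon. \tag{E2}
$$

### 3. Comparison with a global minimizer

The function $\mathcal F$ is periodic in $\varphi$ and tends to infinity with $\|J\|$. It therefore has a global minimizer, whose quantities we mark with a tilde. This point also satisfies Lemma 2. Taking both $\varphi$ and $\tilde\varphi$ in $[0,\pi]^n$, we obtain

$$
|\tilde c_j-c_j|\lesssim b,\qquad|\tilde\varphi_j-\varphi_j|\lesssim\sqrt b,\qquad|\tilde G_{jk}|\lesssim b .
$$

The entries of $\tilde K_A-K_A$ are thus $O(a\sqrt b)$. By Eq. (B2),

$$
\tilde z_A-z_A=\sum_{j\in A}(\tilde c_j-c_j)c^{A\setminus j}+\langle K_A,\tilde G-G\rangle+\tilde r_A-r_A+O(a^3b^{3/2}). \tag{E3}
$$

The loss is convex in the correlators. Also, $H''(u)=(6u-2u^3)/(1+u^2)^3$, so $h$ is convex on $[0,1]$. For small $b_0$, this interval contains all $G_{jj}$ and $\tilde G_{jj}$. Consequently,

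$$
\tilde{\mathcal F}-\mathcal F\ge2\,\mathbb E\big[\Delta_A(\tilde z_A-z_A)\big]+\sum_jh'(G_{jj})(\tilde G_{jj}-G_{jj}).
$$

Insert Eq. (E3). The terms $r_A$ and $\tilde r_A$ contribute $O(\varepsilon b^2)$, by Lemma 1 and Eq. (E1) with $V=J$ and $V=\tilde J$. The last term contributes $O(b^{5/2})$, because $\mathbb E[a^3|\Delta_A|]\lesssim b$. Hence

$$
\mathcal F-\tilde{\mathcal F}\le2p\sum_jg_j(c_j-\tilde c_j)+b^2\langle R,Y^2\rangle-b^2\langle R,\tilde Y^2\rangle+O\big(\varepsilon b^2+b^{5/2}\big).
$$

The first term is $\lesssim b^{7/3}$ by Lemma 2. Since $\tilde Y^2\succeq0$ and $\operatorname{tr}\tilde Y^2\lesssim1$, Eq. (E2) bounds the next two terms by $O(b^2\varepsilon^{1/10})$. As $b^{1/3}\le\varepsilon^{1/10}$, this proves the middle inequality of Eq. (3).

The remaining statements hold because the penalty is nonnegative and vanishes on $\mathcal B_b$ together with its first two derivatives. ∎

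## Appendix F: Proof of Theorem 2

By the first form of Eq. (1), all partial derivatives of $z_A$ are bounded by one. The function $y\mapsto H((|y|^2-b)_+)$ is $C^2$ with a bounded, Lipschitz Hessian. This is because $H'$ is bounded, while $H''=O(u^{-3})$ and $H'''=O(u^{-4})$ at infinity.

Since $nb\ge1$, the gradient and Hessian of $\mathcal F$ have global Lipschitz constants $\ell_1=O(n^2)$ and $\ell_2=O(n^3)$. We take both to be at least one. At the starting point, $\mathcal F=O(n^2)$. Also $\tau\ge n^{-3}$. By Theorem 1, it suffices to reach a $\tau$-stationary point.

**(a)** We use Theorem 3 of Ref. [14]. For a function of $N$ variables with these Lipschitz constants, initial gap at most $\Gamma$, and $\epsilon_0\le\ell_1^2/\ell_2$, perturbed gradient descent returns a point with

$$
|\nabla\mathcal F|\le\epsilon_0,\qquad\nabla^2\mathcal F\succeq-\sqrt{\ell_2\epsilon_0}\,I .
$$

It succeeds with probability $1-\delta$, within $O\big(\ell_1\Gamma\epsilon_0^{-2}\log^4(N\ell_1\Gamma/(\epsilon_0^2\delta))\big)$ iterations. Take $\epsilon_0=\tau^2/\ell_2$.

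**(b)** Use a step size below $1/\ell_1$. The iterates stay in a sublevel set of $\mathcal F$, which is compact modulo the period of $\varphi$. On bounded sets, $\mathcal F$ is the sum of a restricted analytic function and a semialgebraic function, so it satisfies the Kurdyka–Łojasiewicz inequality [17]. For such functions, gradient descent converges to a critical point whenever it has a cluster point [16].

For a $C^2$ function with $\ell_1$-Lipschitz gradient and this step size, the starting points that converge to a critical point with a negative Hessian eigenvalue form a null set [15]. The limit is therefore almost surely $0$-stationary.

**(c)** Each first or second partial derivative of $\mathcal L$ is the mean of a bounded random variable. To sample it, draw $A$, two independent sign vectors in Eq. (1), and one target sample. The derivatives of the penalty are explicit. By Hoeffding's inequality, polynomially many samples give estimates $\hat g$ and $\hat M$, with $\hat M$ symmetric, such that

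$$
|\hat g-\nabla\mathcal F|\le\frac{\tau^2}{100\ell_2},\qquad\|\hat M-\nabla^2\mathcal F\|_{\rm op}\le\frac\tau4 .
$$

We apply the standard combination of gradient and negative-curvature steps, with fresh estimates at each step.

- If $|\hat g|>\tau/2$, move by $-\hat g/(2\ell_1)$. Taylor's theorem shows that $\mathcal F$ falls by at least $\tau^2/(32\ell_1)$.
- Otherwise, suppose $\hat M$ has a unit eigenvector $u$ with eigenvalue below $-\tau/2$. Choose its sign so that $\hat g\cdot u\le0$, and move by $wu$ with $w=\tau/(4\ell_2)$. Then $\mathcal F$ falls by at least $w^2\tau(\frac18-\frac1{24}-\frac1{25})\ge w^2\tau/24$.
- If neither case applies, the point is $\tau$-stationary and we stop.

Since $\mathcal F\ge0$, there are polynomially many steps. A union bound controls all the estimates. ∎

## Appendix G: Proof of Theorem 3

In this appendix, constants may also depend on $m_{\max}$.

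**The assumption holds.** We have $t_A=\mathrm E\,(m+\eta)^A$ and $|\Sigma_{jk}|\le\rho$. Taylor's theorem gives

$$
t_A=m^A+\sum_{j<k\in A}\Sigma_{jk}\,m^{A\setminus\{j,k\}}+O(a^3\rho^{3/2}). \tag{G1}
$$

Hence $|t_A-m^A|\lesssim a^3\rho$, and Assumption 1 holds with $b=C_1\rho$ for large $C_1$.

**A good circuit exists in $\mathcal B_b$.** Put $s_j^*=\sqrt{1-m_j^2}$. Let $\Lambda$ be the positive semidefinite square root of the matrix with entries $\Sigma_{jk}/(s_j^*s_k^*)$, and set

$$
J=\Lambda-\operatorname{diag}\Lambda .
$$

Every row of $\Lambda$ has squared norm $\lesssim\rho$. Thus $G_{jj}\le b$ for large $C_1$, and the penalty vanishes. Moreover, $\|\operatorname{diag}\Lambda\|_{\rm op}\lesssim\sqrt\rho$ and $\|\Lambda\|\lesssim\sqrt{n\rho}$, so

$$
\|G-\Lambda^2\|\lesssim\rho\sqrt n .
$$

Choose $\varphi_j\in[0,\pi]$ with $c_j=m_j(1+G_{jj}/2)$, which is possible for small $\rho_0$. Then $s_j=s_j^*+O(\rho)$. In Eq. (B2), the first-order change of $c^A$ cancels the diagonal part of $\langle K_A,G\rangle$. Comparing with Eq. (G1) gives

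$$
\Delta_A=\sum_{j<k\in A}s_j^*s_k^*\,(G-\Lambda^2)_{jk}\,m^{A\setminus\{j,k\}}+r_A+O(a^3\rho^{3/2}).
$$

The first term has mean square $\lesssim p^2\|G-\Lambda^2\|^2\lesssim\rho^2/n\le\rho^3$. By Eq. (B3), $\mathbb E\,r_A^2\lesssim\rho^3$. Hence $\min\mathcal F\lesssim\rho^3$, and Theorem 1 proves the upper bound.

**Product distributions.** For a product distribution with means $c_j$, keep only the sets of size one and two. This gives

$$
\mathcal L\gtrsim\frac1n\sum_j(c_j-m_j)^2+\frac1{n^2}\sum_{j<k}\big(c_jc_k-t_{\{j,k\}}\big)^2 .
$$

For $j\ne k$, we have $\Sigma_{jk}=t_{\{j,k\}}-m_jm_k$, and so

$$
|\Sigma_{jk}|\le|c_jc_k-t_{\{j,k\}}|+|c_j-m_j|+|c_k-m_k| .
$$

Squaring and summing proves the lower bound. ∎

**The Curie–Weiss example.** Let the spins $x_j$ have law proportional to $\exp\big(K(\sum_jx_j)^2/(2n)\big)$, with $K\in(0,1)$ fixed. By the Hubbard–Stratonovich identity, they are conditionally independent with mean $\tanh y$, where $y$ has density proportional to $e^{-ny^2/(2K)}\cosh^ny$.

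The bounds $1\le\cosh y\le e^{y^2/2}$ give $\mathrm E|\tanh y|^3=O(n^{-3/2})$ and $\mathrm E\tanh^2y=\Theta(1/n)$. Theorem 3 therefore applies with $\rho=\Theta(1/n)$ and $\Sigma_{jk}=\Theta(1/n)$.

## References

[1] S. Lerch, J. Bowles, R. Puig, E. Armengol, Z. Holmes and S. Thanasilp, *IQP Born machines under data-dependent and agnostic initialization strategies*, arXiv:2603.14576 (2026).

[2] E. Recio-Armengol, S. Ahmed and J. Bowles, *Train on classical, deploy on quantum: scaling generative quantum machine learning to a thousand qubits*, arXiv:2503.02934 (2025).

[3] M. S. Rudolph et al., *Trainability barriers and opportunities in quantum generative modeling*, npj Quantum Inf. **10**, 116 (2024).

[4] M. Van den Nest, *Simulating quantum computers with probabilistic methods*, arXiv:0911.1624 (2009).

[5] K. Shen, S. Pielawa, V. Dunjko and H. Wang, *Characterizing the trainability of instantaneous quantum polynomial circuit Born machines*, arXiv:2602.11042 (2026).

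[6] G. De Luca, V. Sharma and A. Shrivastava, *Trainability of IQP quantum circuit Born machines under Gaussian initialization*, arXiv:2606.10179 (2026).

[7] Y. Lee and H. Kim, *Trainability and mode separation of mixed IQP-QCBMs*, arXiv:2607.27883 (2026).

[8] J. Xu, C. Li, D. Zeng and Q. Zhao, *Trained IQP Born machines are classically sampleable at their training precision*, arXiv:2612.25784 (2026).

[9] G. Crognaletti et al., *Train classically, deploy classically: spoofing quantum generative modeling?*, arXiv:2612.00529 (2026).

[10] S. Burer and R. D. C. Monteiro, *A nonlinear programming algorithm for solving semidefinite programs via low-rank factorization*, Math. Program. **95**, 329 (2003).

[11] M. Journée, F. Bach, P.-A. Absil and R. Sepulchre, *Low-rank optimization for semidefinite convex problems*, arXiv:0807.4423 (2008).

[12] L. Ding and S. J. Wright, *On squared-variable formulations for nonlinear semidefinite programming*, arXiv:2502.02099 (2025).

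[13] R. Ge, J. D. Lee and T. Ma, *Matrix completion has no spurious local minimum*, NeurIPS (2016).

[14] C. Jin, R. Ge, P. Netrapalli, S. M. Kakade and M. I. Jordan, *How to escape saddle points efficiently*, arXiv:1703.00887 (2017).

[15] J. D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M. I. Jordan and B. Recht, *First-order methods almost always avoid strict saddle points*, Math. Program. **176**, 311 (2019).

[16] H. Attouch, J. Bolte and B. F. Svaiter, *Convergence of descent methods for semi-algebraic and tame problems*, Math. Program. **137**, 91 (2013).

[17] K. Kurdyka, *On gradients of functions definable in o-minimal structures*, Ann. Inst. Fourier **48**, 769 (1998).

[18] S. Raj, N. Mathur and A. Perdomo-Ortiz, *"Train classical, deploy quantum" requires rethinking generalization*, arXiv:2608.31117 (2026).
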